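\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{Eff}
\newcommand{\HSP}{\mathrm{HSP}}
\newcommand{\HN}{H^{(N)}}
\newcommand{\hHN}{\hat H^{(N)}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the entropy efficiency bounds\\
for point-push mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Eff(N)$ be the maximal entropy per generator produced by pushing
one point around $N$ obstacles in a disk. Boyland and Harrington bounded
$\Eff(N)$ on both sides using the spectral radii of two explicit
matrices, and deduced that $\Eff(N)\to\log 3$. We give a short,
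elementary proof of their theorem, with the same matrices and constants.
For the lower bound we let the fundamental group act on the plane by
half-turns. For the upper bound we show by induction that the images of
the generating loops have lengths bounded by distinct powers of a single
number. Explicit eigenvectors then give the estimates for both spectral
radii.
\end{abstract}

\section{Introduction}
The entropy of a mapping class of the punctured disk is the exponential
rate at which its iterates lengthen loops. When the class comes from rods
stirring a fluid, the entropy is a lower bound for the rate at which
material lines are stretched (\cite{BAS}). Repeating a motion multiplies
its entropy, so motions are compared by their \textit{entropy
efficiency}, the entropy divided by the number of basic moves used. For
the standard generators of the braid group this quantity was studied by
Moussafir (\cite{Mou}) and by Finn and Thiffeault (\cite{FT}).

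Boyland and Harrington (\cite{BH}) considered \textit{point-push
protocols}, in which one stirrer travels among $N$ fixed obstacles. The
basic move $\alpha_k$ takes the stirrer once around the $k$th obstacle,
and $\Eff(N)$ is the supremum of the efficiencies of words in the
$\alpha_k^{\pm1}$. We give a new proof of their main theorem. The
$N\times N$ integer matrices $\HN$ and $\hHN$ in the statement are
theirs, and are defined in \S\ref{linsec}.

\begin{theorem}[Boyland--Harrington]\label{main}
For every $N\ge2$,
\[
\frac{\log(3^N-3N-1)-\log N}{N}\le\frac{\log\rho(\HN)}{N}
\le\Eff(N)\le\frac{\log\rho(\hHN)}{N}\le\frac{\log(3^N-2)}{N}.
\]
In particular, $\Eff(N)\to\log3$ as $N\to\infty$.
\end{theorem}

The first two inequalities are Theorem~\ref{lower} and the last two are
Theorem~\ref{upper}. The limit follows since both outer terms tend to
$\log 3$.

The lower bound comes from the protocol $\HSP_N=\alpha_1\cdots\alpha_N$.
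In \cite{BH} its entropy is found using an invariant train track, the
orientation double cover of a pseudo-Anosov map, and two infinite cyclic
covers, one for each parity of $N$. Theorem~\ref{main} needs only a lower
bound for this entropy. We get one by sending the loop around each
obstacle to a half-turn of the plane. The protocol then moves the centers
of the half-turns by $\HN$, and a half-turn with a distant center can
only come from a long word.

For the upper bound, \cite{BH} passes to incidence matrices and computes
their generalized spectral radius by comparing strategies acting on
sorted vectors. We replace this with one induction on word lengths
(Proposition~\ref{powers}). Finally, the inductive computations of
entries, traces and column sums in \cite{BH} are replaced by the
observation that both matrices have geometric progressions as
eigenvectors (Lemma~\ref{eigen}).

We keep from \cite{BH} the protocol $\HSP_N$, the adapted generators of
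\S\ref{gensec}, and the ideas of ignoring cancellation for the upper
bound and of averaging eigenvalues for the lower one. No result of that
paper is assumed. Proposition~\ref{halfturn} is a form of the case $t=-1$
of the Burau estimate of Fried and Kolev (\cite{Fried}, \cite{Kolev}; see
also \cite{BB}). Our direct proof of it uses the classical dihedral
representations behind Fox colorings (\cite{Fox}). Evaluating a matrix
product one coordinate at a time, as in Lemma~\ref{eigen}, is a standard
device for Coxeter elements; Oguiso (\cite[\S3]{Og}) uses it to find the
characteristic polynomial of a matrix conjugate to $-\HN$.

Boyland and Harrington also prove that the entropy of $\HSP_N$ is exactly
$\log\rho(\HN)$, and they conjecture that this protocol is optimal when
$N\ge3$. Neither statement is part of Theorem~\ref{main}, and we do not
address them.

\section{Preliminaries}
Fix $N\ge2$, and put
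\[
s(z)=2(z+z^2+\dots+z^{N-1}).
\]

\subsection{Linear algebra}\label{linsec}
The spectral radius of a matrix $M$ is written $\rho(M)$. For
$1\le k\le N$, let $E^{(k)}$ and $A^{(k)}$ be the matrices which change
only the $k$th coordinate of a column vector $v\in\C^N$, according to
\[
(E^{(k)}v)_k=v_k-2\sum_{j<k}(-1)^{j-k}v_j+2\sum_{j>k}(-1)^{j-k}v_j,
\qquad
(A^{(k)}v)_k=v_k+2\sum_{j\ne k}v_j.
\]
The matrices of Theorem~\ref{main} are
\[
\HN=E^{(1)}E^{(2)}\cdots E^{(N)},\qquad
\hHN=A^{(1)}A^{(2)}\cdots A^{(N)}.
\]

\begin{lemma}\label{eigen}
Let $z\in\C$.
\begin{enumerate}
\item[(a)] If $z^N=s(z)-1$ and $v_j=(-z)^{-j}$, then $\HN v=-z^Nv$.
\item[(b)] If $z^N=s(z)+1$ and $v_j=z^{-j}$, then $\hHN v=z^Nv$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $z\ne0$. The factors act on $v$ in the order
$k=N,\dots,1$. Suppose that those with index $j>k$ have multiplied their
coordinates by the claimed eigenvalue. In case (a), the $k$th factor then
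replaces $v_k$ by
\[
v_k\Bigl(1-2\sum_{j<k}z^{k-j}-2\sum_{j>k}z^{N+k-j}\Bigr)
=v_k(1-s(z))=-z^Nv_k,
\]
since the exponents run once through $1,\dots,N-1$. In case (b) both sums
appear with a plus sign, and the result is $v_k(1+s(z))=z^Nv_k$.
\end{proof}

\subsection{Braids and word growth}
Puncture the disk at $N+1$ points on a horizontal line, numbered
$0,\dots,N$ from the left. Its fundamental group $F$, based at the top of
the boundary, is free on the standard loops $x_0,\dots,x_N$ around the
punctures. For $1\le i\le N$, the braid generator $\sigma_i$ exchanges
punctures $i-1$ and $i$ counterclockwise. It acts on $F$ by Artin's
formulas (\cite[\S1.4]{Bir}),
\begin{equation}\label{artin}
x_{i-1}\mapsto x_{i-1}x_ix_{i-1}^{-1},\qquad x_i\mapsto x_{i-1},\qquad
x_j\mapsto x_j\quad(j\ne i-1,i).
\end{equation}
Braid words are read from left to right. Accordingly we write $(g)\chi$
for the image of $g\in F$ under a braid $\chi$, so that
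$(g)\chi\chi'=((g)\chi)\chi'$.

Let $\ell$ be word length with respect to a basis of $F$. The
\textit{entropy} of $\chi$ is
\[
h(\chi)=\max_g\ \limsup_{n\to\infty}\frac{\log\ell((g)\chi^n)}{n},
\]
where $g$ runs over the basis. It is the same for all bases, since their
word lengths agree up to a bounded factor. This is the entropy used to
define $\Eff(N)$ in \cite{BH}. It also equals the least topological
entropy in the mapping class (\cite{FLP}), but we shall not need that.

\section{Point-push protocols and their efficiency}
\subsection{The group of protocols}
Puncture $0$ is the stirrer and punctures $1,\dots,N$ are the obstacles.
The group $\cP_N$ of point-push protocols is freely generated
(\cite{Bir}) by
\[
\alpha_k=(\sigma_1\cdots\sigma_{k-1})\,\sigma_k^2\,
(\sigma_1\cdots\sigma_{k-1})^{-1},\qquad 1\le k\le N.
\]
Writing $L(\chi)$ for the word length of $\chi$ in the $\alpha_k^{\pm1}$,
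the maximal efficiency is
\[
\Eff(N)=\sup\{h(\chi)/L(\chi):\chi\in\cP_N,\ \chi\ne1\}.
\]

\subsection{The adapted generators}\label{gensec}
Let $\delta_j=x_j$ for $1\le j\le N$, and let
$\delta_{N+1}=(x_0x_1\cdots x_N)^{-1}$. These form a basis of $F$, and
from now on $\ell$ refers to this basis. For $1\le k\le N$, let
\[
w_k=\delta_{k+1}\cdots\delta_N\,\delta_{N+1}\,\delta_1\cdots\delta_{k-1}.
\]
The following formula appears in \cite[\S3.2]{BH}. We derive it from
\eqref{artin}.

\begin{lemma}\label{action}
The protocol $\alpha_k^{\pm1}$ sends $\delta_k$ to
$w_k^{\mp1}\delta_kw_k^{\pm1}$ and fixes every other $\delta_j$.
\end{lemma}

\begin{proof}
Every braid fixes $\delta_{N+1}$. The braid
$\beta=\sigma_1\cdots\sigma_{k-1}$ sends $x_j$ to $x_{j-1}$ for
$1\le j<k$, fixes $x_j$ for $j\ge k$, and fixes $x_0\cdots x_{k-1}$.
Hence it sends $y=(x_1\cdots x_{k-1})^{-1}x_0\cdots x_{k-1}$ to
$x_{k-1}$. The braid $\sigma_k^2$ fixes $x_j$ for $j\ne k-1,k$ and sends
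$x_k$ to $x_{k-1}x_kx_{k-1}^{-1}$. Thus
$\alpha_k=\beta\sigma_k^2\beta^{-1}$ fixes $x_j$ for $j\ne0,k$ and sends
$x_k$ to $yx_ky^{-1}$. This equals $w_k^{-1}x_kw_k$, because
$w_k=(x_0\cdots x_k)^{-1}x_1\cdots x_{k-1}=(yx_k)^{-1}$. Since $\alpha_k$
fixes $w_k$, the formula for $\alpha_k^{-1}$ follows.
\end{proof}

\section{The lower bound}
\subsection{The action on half-turns}
Let $R_a(\zeta)=2a-\zeta$ be the half-turn of $\C$ with center $a$. We
compose isometries as functions, so a product $R_{a_1}\cdots R_{a_{2m}}$
of an even number of half-turns is the translation by
$2(a_1-a_2+\dots-a_{2m})$.

\begin{proposition}\label{halfturn}
The protocol $\HSP_N=\alpha_1\cdots\alpha_N$ satisfies
$h(\HSP_N)\ge\log\rho(\HN)$.
\end{proposition}

\begin{proof}
For $c\in\C^N$, define a homomorphism $\theta_c$ from the free group $F$
to the isometries of $\C$ by
\[
\theta_c(\delta_j)=R_{c_j}\quad(1\le j\le N),\qquad
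\theta_c(\delta_{N+1})=R_0^{\,N-1}.
\]
Then $\theta_c(w_k)$ is a product of $2N-2$ half-turns, in which
$R_{c_j}$ has position $j-k$ if $j>k$ and position $2N-1+j-k$ if $j<k$.
It is therefore the translation by
\[
\tau=2\sum_{j<k}(-1)^{j-k}c_j-2\sum_{j>k}(-1)^{j-k}c_j,
\]
and $\theta_c(w_k^{-1}\delta_kw_k)$ is the half-turn with center
$c_k-\tau=(E^{(k)}c)_k$. By Lemma~\ref{action}, the identity
$\theta_c((g)\alpha_k)=\theta_{E^{(k)}c}(g)$ thus holds for each
generator $g=\delta_j$, and so for all $g\in F$. Applying it repeatedly
gives
\begin{equation}\label{equivariant}
\theta_c\bigl((g)\HSP_N^{\,n}\bigr)=\theta_{(\HN)^nc}(g).
\end{equation}

Now choose $c$ with $\HN c=\lambda c$, where $|\lambda|=\rho(\HN)$, and
scale it so that a coordinate of largest modulus is $c_j=1$. Each
$\theta_c(\delta_i^{\pm1})$ moves the origin by at most $2$. By the
triangle inequality, $\theta_c(g)$ moves it by at most $2\ell(g)$. By
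\eqref{equivariant}, $\theta_c((\delta_j)\HSP_N^{\,n})$ is the half-turn
with center $\lambda^n$, which moves the origin by $2|\lambda|^n$. Hence
$\ell((\delta_j)\HSP_N^{\,n})\ge\rho(\HN)^n$ for all $n\ge0$.
\end{proof}

\subsection{The spectral radius of $\HN$ and the lower bound}
\begin{theorem}\label{lower}
For $N\ge2$,
\[
\frac{\log(3^N-3N-1)-\log N}{N}\le\frac{\log\rho(\HN)}{N}\le\Eff(N).
\]
\end{theorem}

\begin{proof}
The second inequality follows from Proposition~\ref{halfturn}, as
$L(\HSP_N)=N$. For the first, let $z_1,\dots,z_N$ be the roots of
$z^N-s(z)+1$, with multiplicity. Together with $1$ they are the roots of
\begin{equation}\label{poly}
f(z)=(z-1)(z^N-s(z)+1)=z^{N+1}-3z^N+3z-1.
\end{equation}
Newton's identities for the power sums $p_m$ of the roots of $f$ read
$p_1=3$, $p_m=3p_{m-1}$ for $1<m<N$, and $p_N=3p_{N-1}-3N$. Therefore
\[
z_1^N+\dots+z_N^N=p_N-1=3^N-3N-1.
\]
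By Lemma~\ref{eigen}(a) each term on the left has modulus at most
$\rho(\HN)$, and so $N\rho(\HN)\ge3^N-3N-1$.
\end{proof}

\section{The upper bound}
\subsection{The growth of word lengths}
The polynomial $z^N-s(z)-1$ has the value $3-2^N<0$ at $z=2$ and the
value $2$ at $z=3$. We may therefore fix $\mu\in(2,3)$ with
\[
\mu^N=s(\mu)+1.
\]
Adding a letter at the front of a protocol changes the image of only one
$\delta_j$. In the next proposition the exponent $t_j$ records when the
image of $\delta_j$ last changed. The point is that these times are
distinct.

\begin{proposition}\label{powers}
If $\chi$ is a product of $n\ge0$ of the $\alpha_k^{\pm1}$, then there
are distinct integers $t_1,\dots,t_N\le n+N$ with
\[
\ell((\delta_j)\chi)+1\le\mu^{t_j}\qquad(1\le j\le N).
\]
\end{proposition}

\begin{proof}
For $n=0$ take $t_j=j$. Assume the statement for $\chi$, and let
$\chi'=\alpha_k^{\pm1}\chi$. By Lemma~\ref{action},
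$(\delta_j)\chi'=(\delta_j)\chi$ for $j\ne k$, while $(\delta_k)\chi'$ is
the conjugate of $(\delta_k)\chi$ by $(w_k)\chi$ or its inverse. In the
sums below, $1\le j\le N$. Since $\chi$ fixes $\delta_{N+1}$ and $N\ge2$,
\[
\ell((w_k)\chi)\le1+\sum_{j\ne k}(\mu^{t_j}-1)\le\sum_{j\ne k}\mu^{t_j}.
\]
As the $t_j$ are distinct and at most $n+N$, it follows that
\begin{align*}
\ell((\delta_k)\chi')+1
&\le\mu^{t_k}+2\sum_{j\ne k}\mu^{t_j}
 =\sum_{j}\mu^{t_j}+\sum_{j\ne k}\mu^{t_j}\\
&\le\sum_{i=1}^{N}\mu^{n+i}+\sum_{i=2}^{N}\mu^{n+i}
 =\mu^{n+1}(1+s(\mu))=\mu^{n+1+N}.
\end{align*}
Replace $t_k$ by $n+1+N$ and keep the other exponents. They are still
distinct, which completes the induction.
\end{proof}

\subsection{The spectral radius of $\hHN$ and the upper bound}
\begin{theorem}\label{upper}
For $N\ge2$,
\[
\Eff(N)\le\log\mu=\frac{\log\rho(\hHN)}{N}\le\frac{\log(3^N-2)}{N}.
\]
\end{theorem}

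\begin{proof}
Let $\chi\in\cP_N$. Proposition~\ref{powers} gives
$\ell((\delta_j)\chi^m)\le\mu^{mL(\chi)+N}$ for $j\le N$ and $m\ge0$, and
$\chi$ fixes $\delta_{N+1}$. Thus $h(\chi)\le L(\chi)\log\mu$, and so
$\Eff(N)\le\log\mu$.

By Lemma~\ref{eigen}(b), $\hHN$ has a positive eigenvector $v$ with
eigenvalue $\mu^N$. If $D=\operatorname{diag}(v)$, then $D^{-1}\hHN D$ is
nonnegative and all its row sums equal $\mu^N$. Hence
$\rho(\hHN)=\mu^N$. Finally, $\mu^N=s(\mu)+1\le s(3)+1=3^N-2$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The outer bounds of Theorem~\ref{main} give
$\log3-\Eff(N)=O((\log N)/N)$. The two polynomials above show that the
true order is $3^{-N}$:
\[
\log(1-4\cdot3^{-N})\le\Eff(N)-\log3\le\log(1-3^{-N})\qquad(N\ge3).
\]
Indeed, let $z_0=3(1-4\cdot3^{-N})>1$. Bernoulli's inequality gives
$z_0^N\ge3^N-4N$, so the polynomial \eqref{poly} satisfies
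\[
f(z_0)=3z_0-1-z_0^N(3-z_0)\le(48N-36)3^{-N}-4\le0.
\]
Since $f(3)=8$, there is a root of $z^N-s(z)+1$ in $[z_0,3)$, and
Lemma~\ref{eigen}(a) and Theorem~\ref{lower} give $\Eff(N)\ge\log z_0$.
In the other direction, multiplying $\mu^N=s(\mu)+1$ by $\mu-1$ gives
$\mu^N(3-\mu)=\mu+1>3$, and so $\mu<3(1-3^{-N})$.
\end{remark}

\end{document}
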